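\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\P}{{\sf P}}
\newcommand{\E}{{\sf E}\,}
\newcommand{\Cov}{{\sf cov}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}

\title{On the optimal constant in the nonuniform\\ Berry--Esseen inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small

\centerline{\bf Abstract}

\smallskip

Let $\Delta_n(x)$ be the error of the normal approximation, at the
point $x$, to the distribution function of a standardized sum of
independent random variables with Lyapunov fraction $L$. The
summands need not be identically distributed. We prove that
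$$
(1+|x|^3)\Delta_n(x)\le L\quad\text{if } L\le0.01,\qquad
(1+|x|^3)\Delta_n(x)\le 4L\quad\text{for all }L.
$$
The constant $1$ in the first inequality is optimal. The constant
$4$ in the second replaces the known values $21.82$ (general case)
and $17.36$ (identically distributed summands). For $|x|\ge10$ we
also find the exact supremum of $\Delta_n(x)/L$ over all $n$ and all
distributions. In particular, Bentkus's conjecture
$|x|^3\Delta_n(x)\le L$ holds whenever $L\le0.01$ or $|x|\ge10$.

\smallskip

{\bf MSC classes:} 60F05, 60E15

}

\section{Introduction and formulation of the main results}

Let $X_1,\ldots,X_n$ be independent random variables with
$$
\E X_j=0,\quad \sigma_j^2=\E X_j^2,\quad \beta_j=\E|X_j|^3<\infty,
\quad \sigma_1^2+\ldots+\sigma_n^2=1.
$$
Write $\Phi$ and $\varphi$ for the standard normal distribution
function and density, put $\bP=1-\Phi$, and set
$$
S=\sum_{j=1}^nX_j,\qquad L=\sum_{j=1}^n\beta_j,\qquad
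\Delta_n(x)=|\P(S<x)-\Phi(x)|.
$$
Let $C_0$ and $C_1$ be the least absolute constants in the
Berry--Esseen inequality
\begin{equation}\label{BE}
\Delta_n(x)\le C_0L,\quad x\in\R,
\end{equation}
and in its nonuniform version (Nagaev, 1965), (Bikelis, 1966)
\begin{equation}\label{NB}
(1+|x|^3)\Delta_n(x)\le C_1L,\quad x\in\R.
\end{equation}

The first constant is known fairly accurately. One has
$C_0\ge0.4097$ (Esseen, 1956) and $C_0\le0.56$ (Shevtsova, 2010).
For identically distributed summands the upper bound is $0.4748$
(Shevtsova, 2011). These two upper bounds were later lowered to
$0.5583$ and $0.4690$ (Shevtsova, 2013). Recently it was shown that
Esseen's constant suffices for identically distributed summands once
$n$ exceeds a universal threshold (He and Cheng, 2026).

Much less is known about $C_1$. The bound $C_1<31.935$ is due to
(Paditz, 1989). The values $18.2$ for identically distributed
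summands and $22.2417$ in general were given in (Nefedova and
Shevtsova, 2012) and (Grigor'eva and Popov, 2012); a step in both
papers is questioned in (Pinelis, 2013). The smallest published
values known to us are $17.36$ and $21.82$, respectively (Shevtsova,
2013). For identically distributed summands and large $|x|$ the
constant can be replaced by a function decreasing to $1+e$ (Nikulin,
2010). The standard route to such bounds is Nagaev's method of
truncation and exponential tilting. Its limitations are discussed in
(Pinelis, 2013), where values of about $10$ to $12$ are suggested as
the best that it is likely to give.

The lower bounds are far smaller. G.~Chistyakov showed that
$C_1\ge1$, and that the value $1$ is asymptotically exact, in a
certain sense, for large $|x|$ (Chistyakov, 1990). A single two-point
summand gives $C_1>1.0135$ (Pinelis, 2013). V.~Bentkus proved that
\begin{equation}\label{Ben}
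|x|^3\Delta_n(x)\le L
\end{equation}
for $n=1$ and conjectured the same inequality for all $n$ (Bentkus,
1994); see also (Pinelis, 2013, Section~3.1).

We begin with a bound valid without restrictions.

\begin{theorem}\label{T1}
For all $n\ge1$ and $x\in\R$ we have
$(1+|x|^3)\Delta_n(x)\le4L$.
\end{theorem}

Our main result gives the optimal constant in \eqref{NB} for small
Lyapunov fractions, with no remainder term.

\begin{theorem}\label{T2}
For all $n\ge1$ and $x\in\R$ we have
$$
(1+|x|^3)\Delta_n(x)\le L\max\{1,\,100L\}.
$$
In particular, \eqref{NB} holds with the constant $1$ whenever
$L\le0.01$.
\end{theorem}

\begin{remark}
For no $\ell>0$ can the constant $1$ be lowered in the class
$L\le\ell$, even for identically distributed summands. Indeed, for
large $x$ put $u=x+\sqrt x$ and $\lambda=\ell/(2u^3)$. Let $X_j$ be
the sum of $u(\eta_j-\lambda/n)$, where $\eta_j$ is a Bernoulli
variable with mean $\lambda/n$, and an independent centered normal
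variable, chosen so that $\sigma_j^2=1/n$. As $n\to\infty$, we have
$L\to\ell/2$ and
$\lim\P(S\ge x)\ge\lambda e^{-\lambda}\Phi(\sqrt x-\lambda u)$. The
last expression is equivalent to $\ell/(2x^3)$ as $x\to\infty$.
Since $C_1>1.0135$, some restriction on $L$ is also necessary.
\end{remark}

In the tails the extremal problem can be solved exactly for each
fixed $x$, with no restriction on $L$. Put
$$
C(x)=\frac{x\big(1-(1+x^2)\bP(x)\big)}{1+x^4},\quad x>0.
$$

\begin{theorem}\label{T3}
For all $n\ge1$ and $|x|\ge10$ we have
$\Delta_n(x)\le C(|x|)L$. For $x\ge10$ equality holds when $n=1$ and
$X_1$ takes the two values $x$ and $-1/x$.
\end{theorem}

Since $x^3C(x)<1$ and $0.56\cdot1.2^3<1$, we obtain

\begin{corollary}
Bentkus's inequality \eqref{Ben} holds for arbitrary independent
summands, except possibly when both $L>0.01$ and $1.2<|x|<10$.
\end{corollary}

\begin{remark}
We do not settle \eqref{Ben} in the remaining region, nor do we find
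the unrestricted constant $C_1$. We only confine it to the interval
$(1.0135,\,4]$.
\end{remark}

\begin{remark}
Theorems~\ref{T1} and~\ref{T2} also hold for a standardized Poisson
random sum with intensity $\lambda$ and summands distributed as $Y$,
with $L=\E|Y|^3/(\sqrt\lambda\,(\E Y^2)^{3/2})$. To see this, retain
each of $n$ independent copies of $Y$ with probability $\lambda/n$
and let $n\to\infty$.
\end{remark}

\section{Proofs}

Each theorem is proved by examining a worst counterexample. We
perturb one of its summands by a point mass, and compare the sum with
the sum of the other $n-1$ summands. Both devices are used for
\eqref{BE} with identically distributed summands in (He and Cheng,
2026). We combine the resulting optimality conditions with the zero
bias transformation of (Goldstein and Reinert, 1997). The conditions
control the discontinuous part of Stein's identity, so that only
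smooth functionals remain to be estimated.

Throughout, $Z$ is a standard normal variable,
$a_\pm=\max\{\pm a,0\}$, and
$$
\Delta(x)=\P(S\ge x)-\bP(x),\quad w(x)=\frac1{1+|x|^3},\quad
\rho(x)=-\frac{w'(x)}{w(x)}=3x|x|w(x).
$$
We write $\xi=|x|$ and usually omit the argument $x$ of $\Delta$,
$w$, $\rho$ and $\varphi$. Since $S$ may be replaced by $-S$, it
suffices to bound $\Delta(x)$ from above for both signs of $x$.

Degenerate summands are allowed, but are left out of all sums over
$j$. For a summand $X=X_j$ put, dropping the index when convenient,
$$
\beta^\pm=\E X_\pm^3,\quad \mu=\beta^+-\beta^-,\quad \tau=\E X|X|,
\quad \gamma=\E X^3|X|-3\sigma^2\tau .
$$
The quantity $\gamma$ is used only for bounded $X$. In that case $U$
and $-V$ denote the largest and the smallest points of the support,
so that $\sigma^2\le UV$. Put $S_j=S-X_j$ and
$r=r_j=\sqrt{1-\sigma_j^2}$. If $L<1$, the Lyapunov fraction of
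$S_j/r$ satisfies
\begin{equation}\label{Lj}
L_j=\frac{L-\beta}{r^3}\le\frac{L-\sigma^3}{(1-\sigma^2)^{3/2}}
\le\frac L{\sqrt{1-L^2}}.
\end{equation}
The zero biased variable $X^*$ is defined by
$\E Xf(X)=\sigma^2\E f'(X^*)$ and is taken independent of all
summands. It lies in $[-V,U]$, and $\sigma^2\E X^*=\mu/2$.

\begin{lemma}[Shevtsova, 2010; Tyurin, 2009; Goldstein, 2010]\label{known}
We have $\sup_x|\Delta(x)|\le0.56L$ and
$$
\sigma^2\int|\P(X^*>y)-\P(X>y)|\,dy\le\beta/2 .
$$
If $f''$ is Lipschitz with constant $6$, then
$|\E f(S)-\E f(Z)|\le L$.
\end{lemma}

The numerical facts used below concern explicit functions of one
variable. We collect the recurring ones here. For $t\ge0$,
\begin{equation}\label{num}
\begin{array}{c|ccccc}
q(t)&1&t&t^2&t^2-1&|t^3-3t|\\ \hline
q(t)\varphi(t)/w(t)\le&0.57&1&2.02&1.75&2.5
\end{array}
\end{equation}
The five maxima are attained near $1.53$, $1.90$, $2.18$, $2.29$ and
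$2.69$. Moreover, $-0.4\le\varphi''\le0.18$,
$\varphi''(t)\ge-0.18$ for $|t|\ge0.7$,
$|t|^3\varphi''(t)\le1.49$, $|\rho|\le1.6$, $\rho'\ge-0.46$ and
$3|t|w(t)\le1.59$. Set
$$
R(x,y)=\bP(x-y)-\bP(x)-\varphi(x)y-x\varphi(x)y^2/2 .
$$

\begin{lemma}\label{taylor}
For $0\le y\le x$, $x>0$, we have $R(x,y)\le0.68(y/x)^3$. For all
$x,y\in\R$,
$$
w(x-y)\le w(x)\big(1+\rho(x)y+2.05y^2+|y|^3\big).
$$
\end{lemma}

\begin{proof}
Let $t=x-y$ and $\eta=y/x$. Then
$R=\frac12\int_t^x(s-t)^2\varphi''(s)\,ds$. Since $s-t\le\eta s$ in
this integral,
$$
R\le\frac{\eta^2}2\int_1^\infty s^2\varphi''(s)\,ds
=\frac{\eta^2}2\big(3\varphi(1)+2\bP(1)\big)\le0.522\eta^2 .
$$
This suffices for $\eta\ge0.78$. For $\eta\le0.78$ the bound
$\varphi''(s)\le1.49s^{-3}$ gives
$R\le0.745\sum_{k\ge3}\eta^k/k\le0.68\eta^3$.

For the second claim, Taylor's formula for $|t+y|^3$ gives
$$
w(t)/w(x)\le1+\rho(t)y+3|t|w(t)y^2+|y|^3,
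$$
and $\rho(t)y\le\rho(x)y+0.46y^2$.
\end{proof}

For a bounded summand $X$ the function $h(y)=\E(X-y)_+^2$ is convex
and nonincreasing, and $\E h(X)=\sigma^2$. Put
$$
I[f]=-\Cov\big(f(X),h(X)\big),\qquad I=-\E Xh(X),\qquad
\vartheta=U-3\tau_+/U .
$$

\begin{lemma}\label{mom}
For a bounded summand the following inequalities hold.

{\rm(a)} $-0.52V^2\le3\tau\le0.52U^2$, and hence
$0.48U\le\vartheta\le U$.

{\rm(b)} $-V\beta^-\le\gamma\le\vartheta\beta^+$.

{\rm(c)} $0\le I\le V\sigma^2$ and $I\le\beta^-+\sqrt{\beta^+\beta^-}$.

{\rm(d)} $I[f]\le I\,\E Xf(X)/\sigma^2$ for convex $f$, and
$I[-y^2]\le VI$.
\end{lemma}

\begin{proof}
Let $s_\pm=\E X_\pm^2$ and $m=\E X_+=\E X_-$. From
$m^2\le s_\pm\P(\pm X>0)$ we get
\begin{equation}\label{sm}
\sigma^2m^2\le s_+s_- .
\end{equation}
By reflection, only the upper bounds in (a) and (b) need proof.

(a) Put $k=s_-/s_+$. By \eqref{sm} and $s_+\le Um$ we have
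$s_+(1+k)\le U^2k$. Therefore
$\tau=s_+(1-k)\le U^2k(1-k)_+/(1+k)\le(3-2\sqrt2)U^2$.

(b) If $\tau\ge0$, use $\E X_+^4\le U\beta^+$ and
$\sigma^2\ge\beta^+/U$. If $\tau<0$, H\"older's inequality and
\eqref{sm} give
$\E X_-^4\ge s_-^3/m^2\ge\sigma^2s_-^2/s_+\ge4\sigma^2|\tau|$. Hence
$\gamma\le\E X_+^4\le U\beta^+$.

(c) The first two bounds hold because $h$ is nonincreasing and
nonnegative. With an independent copy $X'$ of $X$,
$$
I\le\E X_-(X'-X)^2=\beta^-+\sigma^2m .
$$
Here $\sigma^2m\le s_+s_-/m\le\sqrt{\beta^+\beta^-}$, because
$s_\pm^2\le m\beta^\pm$.

(d) The function $f_0(y)=f(y)-\E f(X)-y\,\E Xf(X)/\sigma^2$ is
convex, and $f_0(X)$ is orthogonal to $1$ and $X$. The set
$\{f_0\le0\}\cap[-V,U]$ is a nonempty interval. Let $l$ be the affine
function equal to $h$ at its ends, or a tangent to $h$ if the ends
coincide. Then $f_0\cdot(h-l)\ge0$ on $[-V,U]$. Thus $I[f_0]\le0$,
which is the first claim.

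Let $\E'$ be the expectation with density $(X+V)/V$. By Chebyshev's
inequality for monotone functions,
$$
\E'X(h(X)-\sigma^2)\le\E'X\cdot\E'(h(X)-\sigma^2)=-\sigma^2I/V^2\le0.
$$
This means that $\Cov(X^2+VX,h(X))\le0$, which is the second claim.
\end{proof}

We next estimate the two smooth functionals that will occur. For a
fixed $x\ne0$ put
$$
\psi_1(t)=t(t-x)_+,\quad\psi_2(t)=(t-x)_+^2,\quad
D_i=\E\psi_i(S)-\E\psi_i(Z).
$$

\begin{lemma}\label{stein}
Let the summands be bounded and $L<1$. There are nonnegative
functions $k_1,k_2$, whose suprema satisfy
$$
\|k_1\|\le\xi+\frac2{\xi^3+3\xi},\qquad
\|k_2\|\le\min\Big\{0.63,\frac2\xi\Big\},
$$
such that
$$
D_i\le\frac12\sum_j\beta_j^+\sup_{-V_j\le y\le U_j}\E k_i(S_j+y).
$$
Moreover,
\begin{align*}
\E k_1(S_j+y)&\le r_j^{-1}\big(\varphi(x-y)+0.06\big)+1.12\|k_1\|L_j,
&&y\in\R,\\
\E k_2(S_j+y)&\le \tfrac23r_j^{-1}\varphi(\xi-|y|)+1.12\|k_2\|L_j,
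&&|y|\le\xi .
\end{align*}
\end{lemma}

\begin{proof}
Stein's equation $f_i'(t)-tf_i(t)=\psi_i(t)-\E\psi_i(Z)$ has the
well-known solution
\begin{equation}\label{mehler}
f_i(t)=-\int_0^1\E\psi_i'\big(ut+\sqrt{1-u^2}\,Z\big)\,du,
\end{equation}
which is its only solution of polynomial growth. Put $k_i=-f_i''$ and
$$
M(t)=\int_0^\infty u^2e^{tu-u^2/2}du
=\frac{\E(Z+t)_+^2}{\varphi(t)}=(1+t^2)\frac{\Phi(t)}{\varphi(t)}+t .
$$
Solving the equation on each side of $x$, we find
\begin{align*}
k_1(t)&=\bP(x)M(t),& k_2(t)&=\varphi(x)M(-x)M(t)&&(t<x),\\
k_1(t)&=\Phi(x)M(-t),& k_2(t)&=\varphi(x)M(x)M(-t)&&(t>x).
\end{align*}
Since $M$ is positive and increasing, $k_i$ is nonnegative and has
total variation $2\|k_i\|$. We have $\varphi(\xi)M(\xi)\le1+\xi^2$.
The classical bound $\bP(\xi)/\varphi(\xi)\le(\xi^2+2)/(\xi^3+3\xi)$
gives $M(-\xi)\le2/(\xi^3+3\xi)$. This yields the bound for $\|k_1\|$
and $\|k_2\|\le2/\xi$. Also, by \eqref{mehler},
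$$
k_2(t)=\int_0^1\frac{2u^2}{\sqrt{1-u^2}}\,
\varphi\Big(\frac{x-ut}{\sqrt{1-u^2}}\Big)du\le\frac\pi2\varphi(0)<0.63 .
$$

By Stein's equation and the definition of $X_j^*$,
\begin{align*}
D_i&=\sum_j\sigma_j^2\,\E\big(f_i'(S_j+X_j)-f_i'(S_j+X_j^*)\big)\\
&=\sum_j\int\sigma_j^2\big(\P(X_j^*>y)-\P(X_j>y)\big)\,\E k_i(S_j+y)\,dy.
\end{align*}
The factor in front of $\E k_i$ vanishes outside $[-V_j,U_j]$ and has
integral $\mu_j/2$. By lemma~\ref{known} its positive part has
integral at most $(\beta_j+\mu_j)/4=\beta_j^+/2$. This proves the
bound for $D_i$.

Integration by parts and lemma~\ref{known} show that replacing $S_j$
by $r_jZ$ changes $\E k_i(S_j+y)$ by at most $1.12\|k_i\|L_j$. The
density of $r_jZ$ does not exceed $r_j^{-1}$ times that of $Z$.
Finally, \eqref{mehler} gives
$\E k_2(Z+y)=2\int_0^1u^2\varphi(x-uy)\,du$ and
\begin{align*}
\E k_1(Z+y)&=\int_0^1u^2\big(2+x(x-uy)\big)\varphi(x-uy)\,du\\
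&=\varphi(x-y)+\int_0^1u^2\varphi''(x-uy)\,du .
\end{align*}
It remains to use $\varphi''\le0.18$.
\end{proof}

We can now describe a worst counterexample. Let $B(x,L)\ge Lw(x)$ be
continuously differentiable, with $\partial_LB>0$. Here $L>0$, and
$x$ runs over either $\R$ or $[8,\infty)$. Fix $n$, and let $K$ be
the supremum of $\Delta(x)/B(x,L)$ over these $x$ and all
$X_1,\ldots,X_n$.

\begin{lemma}\label{ext}
If $K>1$, then the supremum is attained. Suppose that it is attained
at an interior point $x$, and put
$$
P=\P(S\ge x),\quad A=\varphi-K\partial_xB,\quad c=K\partial_LB,\quad
b=(xA-3cL)/2 .
$$
Then for every $j$ and all $y\in\R$ the function
$g(y)=\P(S_j+y\ge x)$ satisfies
\begin{equation}\label{Q}
g(y)\le Q(y):=P+Ay+b(y^2-\sigma^2)+c\big(|y|^3-\beta-3\tau y\big),
\end{equation}
with equality on the support of $X_j$. This support is bounded,
$Q'(-V)\ge0$, and
\begin{equation}\label{V}
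2.48\,cV^2\le A+2b_-V .
\end{equation}
\end{lemma}

\begin{proof}
We have $L\ge n^{-1/2}$. Also $\Delta(x)\le\bP(\xi)$ for $x<0$, while
for $x>1$ lemma~\ref{known} and Markov's inequality give
$$
\Delta(x)\le\big(L+\E(Z-\sqrt x)_+^3\big)/(x-\sqrt x)^3 .
$$
As $K>1$, the points $x$ of a maximizing sequence are therefore
bounded. So are the values of $L$, because $\Delta\le1$. Pass to a
subsequence along which $x$ converges and each summand converges in
law. Means and variances converge by uniform integrability, $L$ is
lower semicontinuous, and $\P(S\ge x)$ is upper semicontinuous. Hence
the limit is a maximizer.

Mix the law of $X_j$ with the unit mass at $y$, giving the latter the
weight $\eps$, and standardize the sum again. The probability $P$
becomes $P+\eps(g(y)-P)$. Up to $O(\eps^2)$, the point $x$ and the
fraction $L$ become
$$
x-\eps\Big(y+\frac x2(y^2-\sigma^2)\Big),\qquad
L+\eps\Big(|y|^3-\beta-3\tau y-\frac{3L}2(y^2-\sigma^2)\Big).
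$$
The inequality $P\le\bP(x)+KB(x,L)$ persists and is an equality at
$\eps=0$. Differentiating it gives \eqref{Q}.

Since $\E g(X_j)=P=\E Q(X_j)$, equality in \eqref{Q} holds almost
surely. It holds on the whole support because $g$ is upper
semicontinuous. As $g\le1$, the support is bounded. For $y>-V$ we
have $Q(y)\ge g(y)\ge g(-V)=Q(-V)$. Hence
$$
0\le Q'(-V)=A-2bV-3c(V^2+\tau),
$$
and lemma~\ref{mom}(a) gives \eqref{V}.
\end{proof}

\begin{lemma}\label{main}
For the maximizer of lemma~\ref{ext} put
$$
J_j=I_j\Big(A+b_-V_j+\frac{b_+\mu_j+c\gamma_j}{\sigma_j^2}\Big),\qquad
T_j=J_j+x(b\mu_j+c\gamma_j).
$$
Then
\begin{equation}\label{W}
W:=\E S\,{\bf1}(S\ge x)=A+\sum_j(b\mu_j+c\gamma_j),
\end{equation}
\begin{equation}\label{M1}
\Delta\le D_1+\sum_jJ_j .
\end{equation}
If $A=\varphi+\rho\Delta$, then also
\begin{equation}\label{M2}
\Lambda\Delta\le D_2+\sum_jT_j,\qquad\text{where }\Lambda=x^2-2+3w .
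\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{W} follows from
$W=\sum_j\E X_jg_j(X_j)=\sum_j\E X_jQ_j(X_j)$.

The function $G(y)=\E(S_j+y-x)_+$ is a primitive of the nondecreasing
function $g$. With $X=X_j$ and an independent copy $X'$,
\begin{align*}
\E X_j(S-x)_+&=\E(X'-X)_+\big(G(X')-G(X)\big)\\
&\ge\E h(X)g(X)=\sigma^2P-I[Q].
\end{align*}
Lemma~\ref{mom}(d) gives $I[Q]\le J_j$. Summing over $j$ and using
$\E\psi_1(Z)=\bP(x)$, we get \eqref{M1}.

Since $\psi_1(t)=\psi_2(t)+x(t-x)_+$, we have
$D_1=D_2+x(W-\varphi-x\Delta)$. Now \eqref{M2} follows from
\eqref{W}, \eqref{M1} and $x\rho=3-3w$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T1}]
Take $B=4Lw$. Suppose that $K>1$ for some $n$, and consider a
maximizer. Then $\Delta=cL$ with $4w<c\le0.56$, so that $w\le0.14$,
$\xi\ge1.83$ and $\Lambda\ge1.76$. Also
$$
A=\varphi+\rho\Delta,\qquad b=(x\varphi-3w\Delta)/2 .
$$
Put $\vartheta_0=0.75\xi-1.05$. We shall show that, for some
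$\Lambda_0<\Lambda$ and all $j$,
\begin{equation}\label{Tj}
T_j/c\le\big(0.42+(\xi+0.51)\vartheta_0\big)\beta_j^++\Lambda_0\beta_j^- .
\end{equation}
With $v=I/\sigma^2\in[0,V]$ we have
\begin{equation}\label{Tv}
T_j=(A+b_-V)I+(vb_++xb)\mu+c(v+x)\gamma,\qquad
I\le\tfrac16\beta^++\tfrac52\beta^- .
\end{equation}

{\it The case $x<0$.} Here $cL\le\bP(\xi)\le\varphi/\xi$, so
$L\le0.08$. By \eqref{num}, $A/c\le0.143$, $0<-b/c\le0.142$ and
$xb/c\le0.29$. Then \eqref{V} gives $V\le0.31$, and
$(A+b_-V)/c\le0.19$. By lemma~\ref{mom}(b),
$(v+x)\gamma\le0.31\xi\beta^-$. Thus \eqref{Tj} holds with
$\Lambda_0=0.48+0.31\xi<\xi^2-2$.

{\it The case $x>0$.} By lemma~\ref{known},
$x^3P\le\E S_+^3\le L+0.8$. Hence
$$
(3-4w)L\le0.8-x^3\bP(x).
$$
It follows that $L\le0.3$: for $x\ge2.23$ use $w<1/12$, and for
smaller $x$ use $x^3\bP(x)>0.078$. As $\rho\le1.41$ here, we get
$A/c\le0.566$, $b_-/c\le0.063$ and $xb_-/c\le0.12$. By \eqref{V},
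$V\le0.51$. Hence $(A+b_-V)/c\le0.6$, and $(v+x)b_+/c\le0.32$ by
\eqref{num}. In view of \eqref{Tv} and lemma~\ref{mom}(b),
\eqref{Tj} holds with $\Lambda_0=1.62$, provided that
$\vartheta\le\vartheta_0$.

To prove the latter, note first that $U\le x$. Otherwise
$Q(U)\ge c(0.48U^3-0.063U^2)>1$, since $cx^3\ge3.44$. Consequently
$$
Q(U)=g(U)\le\bP(x-U)+0.56L_j .
$$
Substitute \eqref{Q} and divide by $c$. Lemma~\ref{taylor},
\eqref{num} and $U^3-3\tau U\ge\vartheta U^2$ give
$$
\vartheta U^2-0.2U^3+L(\rho U-1.5wU^2)\le
\beta-L+\sigma^2/8+0.14(1+x^3)L_j .
$$
On the right-hand side,
$$
\beta-L+\frac{\sigma^2}8+L_j\le
(L-\sigma^3)\big((1-\sigma^2)^{-3/2}-1\big)+\frac{\sigma^2}8
\le0.4L+0.015 .
$$
Indeed, the last inequality is linear in $L\in[\sigma^3,0.3]$. At
$L=\sigma^3$ it follows from $\sigma^2/8-0.4\sigma^3<0.002$. At
$L=0.3$ the middle expression has maximum $0.1336\ldots$, attained
near $\sigma=0.55$. Since $L_j\le1.05L$ by \eqref{Lj}, we obtain
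$$
\vartheta U^2-0.2U^3+L(\rho U-1.5wU^2)\le(0.147x^3-0.503)L+0.015 .
$$

Suppose that $\vartheta\ge\vartheta_0$. As
$\vartheta\le U\le2.1\vartheta$, we have
$\vartheta U^2-0.2U^3\ge0.8\vartheta_0^3$. The function
$\rho U-1.5wU^2=3w(x^2U-U^2/2)$ increases for $U\le x$. It is thus
at least $2.4\vartheta_0/x$, because $x^3w\ge0.86$ and
$\vartheta_0/(2x^2)\le0.067$. Therefore
$$
0<0.8\vartheta_0^3-0.015\le\big(0.147x^3-0.503-2.4\vartheta_0/x\big)L,
$$
and $L$ may be replaced by $0.3$. Put $x=2+u$, where $u\ge-0.17$, and
use $1/x\le1/2-u/4+u^2/7$. This gives
$$
0.018+0.0243u+0.2349u^2+0.2934u^3\le0,
$$
which is false. So \eqref{Tj} holds in both cases.

{\it Conclusion.} By lemma~\ref{stein},
$D_2/c\le\frac18(1+\xi^3)\|k_2\|\sum_j\beta_j^+$. After adding this
to \eqref{Tj}, the coefficient of $\beta_j^+$ is less than $\Lambda$
provided that
$$
0.25\xi^2+0.6675\xi-1.8845+3w-\frac{1+\xi^3}8\min\Big\{0.63,\frac2\xi\Big\}>0 .
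$$
For $\xi\ge3$ this follows from $0.6675\xi-1.8845-0.25/\xi>0$. On
$[1.83,3]$ use the value $0.63$ and the tangent bound
$3w\ge\frac13-\frac49(\xi-2)$. The resulting function is concave and
exceeds $0.02$ at both ends. Thus $D_2+\sum_jT_j<\Lambda cL$, contrary
to \eqref{M2}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T2}]
Let $p(L)$ be equal to $1$ for $L\le0.01$, equal to $2$ for
$L\ge0.0101$, and linear in between. Put
$$
\Psi(L)=L\exp\int_0^L\frac{p(s)-1}s\,ds .
$$
Then $\max\{1,99L\}\le\Psi(L)/L\le\max\{1,100L\}$. Take
$B=\Psi(L)w(x)$, suppose that $K>1$, and consider a maximizer. Put
$p=p(L)$, $\kappa=K\Psi(L)/L$ and $d=\kappa w$, so that $\Delta=dL$.
By theorem~\ref{T1} and lemma~\ref{known},
$$
1\le\kappa\le4,\qquad L\le\kappa/99,\qquad w\le0.56,\qquad\xi\ge0.92 .
$$
Furthermore,
$$
c=pd,\qquad A=\varphi+\rho\Delta,\qquad
b=\frac{x\varphi}2+\frac{x\rho-3p}2\Delta
=\frac{x\varphi}2-\frac32(p-1+w)\Delta .
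$$
In particular, $|b|/d\le0.5/\kappa+2.34L$. For each summand,
$\sigma\le L^{1/3}\le0.3432$, $r^{-3}\le1+1.76\sigma^2\le1.208$ and
$L_j\le1.001L$.

In steps 1--3 we show that all summands are bounded by a multiple of
$L$. Steps 4 and 5 then contradict \eqref{M1} and \eqref{M2},
respectively.

{\it Step 1: rough bounds.} If $x<0$, then \eqref{V} gives
$2.48V^2\le0.57+1.19V$, whence $V\le0.8$.

If $x\ge2$, then $U\le x$. Indeed, otherwise
$$
Q(U)\ge w(U^3-0.07U^2-0.36U-0.05).
$$
The right-hand side exceeds $0.77$, and it exceeds $1$ if
$U\ge x+1/2$. But for $U<x+1/2$ we have
$g(U)\le\Phi(0.5/r)+0.56L_j<0.73$.

{\it Step 2: a Gaussian estimate.} Consider $X=X_j$ and the centered
variable with the two values $U$ and $-V$. Let $Y$ be the one of
these two for which $z=\E|Y|^3/\E Y^2$ is larger, and put
$\lambda^2=\E Y^2$. Then $\sigma\le\lambda\le z$ and
\begin{equation}\label{zUV}
z\ge\frac{U^2+V^2}{U+V}\ge(2\sqrt2-2)\max\{U,V\}.
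\end{equation}
We claim that
\begin{equation}\label{G}
\E\bP\Big(\frac{x-Y}r\Big)-\bP(x)-\frac{x\varphi}2(\lambda^2-\sigma^2)
\le\theta\,d\,z\lambda^2,
\end{equation}
where one may take $\theta=0.72/\kappa$ for every $x$, and
$\theta=0.463$ for $x\le2$.

Let $\chi(s)=\bP(x/\sqrt s)$. Then
$\chi''(s)=(t^3-3t)\varphi(t)/(4s^2)$ with $t=x/\sqrt s$, and the
left-hand side of \eqref{G} equals
$$
\E R(x/r,Y/r)-\int_{r^2}^1\chi''(s)(\lambda^2+r^2-s)\,ds .
$$
By \eqref{num}, the second term is at most
$0.625\,\sigma r^{-4}wz\lambda^2$. It is nonpositive if $x\ge2$.

Let $x\ge2$. Then $R(x/r,y/r)\le0$ for $y\le0$. For $0\le y\le x$,
Taylor's formula and lemma~\ref{taylor} give
$$
R(x/r,y/r)\le\min\{0.03r^{-3},\,0.68x^{-3}\}\,y^3\le0.72wy^3 .
$$
Here the first bound is used for $x\le2.65$ and the second for
$x\ge2.65$. By step~1, this proves \eqref{G} with
$\theta=0.72/\kappa$.

Let $x\le2$. Write $R(x/r,y/r)=\varphi''(t)y^3/(6r^3)$, with $t$
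between $x/r$ and $(x-y)/r$. For $y\in[-V,U]$ we have
$\varphi''(t)\,{\rm sign}\,y\le1.75w$, for the following reasons.
\begin{itemize}
\item If $\xi\le1.5$, then $|\varphi''|\le0.4\le1.75w$.
\item If $1.5\le\xi\le2$, then $0.18\le1.75w$, and $y<0$ implies
$|t|\ge0.7$ by step~1.
\item If $x<-2$, then $y<0$ implies $|t|\ge1.2$ and
$\varphi''(t)>0$. If instead $y>0$, then $|t|\ge\xi$ and \eqref{num}
applies.
\end{itemize}
Thus \eqref{G} holds with $\theta=\Theta(L)/\kappa$, where
$$
\Theta(L)=0.292(1-L^{2/3})^{-3/2}+0.625L^{1/3}(1-L^{2/3})^{-2}.
$$
On $(0,4/99]$ the function $\Theta$ increases and is less than
$0.63$, while $\Theta(L)/L$ decreases. So
$\Theta(L)/\kappa\le\Theta(1/99)<0.463$, and the claim follows.

{\it Step 3: the size of the summands.} The definition of $K$,
applied to $S_j/r$, gives
$$
g(y)\le\bP\big((x-y)/r\big)+K\Psi(L_j)w(x-y).
$$
Put $y=Y$, use $g(Y)=Q(Y)$, and take expectations. Denote
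$$
N_X=\beta-1.5L\sigma^2,\qquad N_Y=(z-1.5L)\lambda^2,\qquad
L'=L\Psi(L_j)/\Psi(L).
$$
By \eqref{Lj}, $L'\le1.002L$. Using \eqref{G}, lemma~\ref{taylor}
and $x\rho\ge0$, we obtain
\begin{equation}\label{N}
p(N_Y-N_X)\le L'-L+H,\qquad H=\big(\theta z+1.002L(2.05+z)\big)\lambda^2 .
\end{equation}
Also $L_j-L\le1.76L\sigma^2-\beta=0.26L\sigma^2-N_X$.

Assume that $z\ge1.5L$, so that $N_Y\ge N_X$. If $L_j\le L$, then
$L'\le L_j$. Replacing $p$ by $1$ in \eqref{N}, we get
$N_Y\le0.26L\sigma^2+H$. If $L_j>L$, then $p(L_j)\le p+0.006$ by
\eqref{Lj}. Hence $L'-L\le(p+0.01)(L_j-L)$, and \eqref{N} gives
$N_Y\le0.28L\sigma^2+H$. In both cases
$$
(1-\theta-1.002L)z\le3.84L,
$$
and this is trivially true for $z<1.5L$ as well. By \eqref{zUV}, all
summands satisfy $|X_j|\le4.64L/(1-\theta-1.002L)$. Therefore
$|X_j|\le\delta$, where one may take
\begin{equation}\label{delta}
\delta=9.5L\ \text{ if }x\le2,\qquad
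\delta=0.18\ \text{ if }\kappa\le2,\qquad
\delta=0.25\ \text{ if }\kappa\le4 .
\end{equation}
For the last two values, substitute $\theta=0.72/\kappa$ and
$L=\kappa/99$. The required inequality is
$0.72/\kappa+(1.002+4.64/\delta)\kappa/99\le1$. Its left-hand side is
convex in $\kappa$, so only the ends of the range need checking.

It follows from lemma~\ref{mom}(b) that
\begin{equation}\label{a}
J_j\le a\,d\,I_j,\qquad
a=\frac{\varphi}{\kappa w}+1.6L+\Big(\frac{0.5}\kappa+2.34L\Big)\delta+2\delta^2 .
\end{equation}

{\it Step 4: $\xi\le2$.} Take $\delta=9.5L$. Here $\|k_1\|\le20w$,
$r_j^2\ge1-\delta^2$, and $\varphi(x-y)\le e^{2\delta}\varphi$ for
$|y|\le\delta$. So lemma~\ref{stein} gives
$$
D_1\le t_1d\sum_j\beta_j^+,\qquad
t_1=\frac{e^{2\delta}\varphi+0.06}{2\kappa w\sqrt{1-\delta^2}}+0.114 .
$$
Since $I_j\le\frac12\beta_j^++\frac32\beta_j^-$, inequality
\eqref{M1} is contradicted if
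\begin{equation}\label{at}
a<2/3\qquad\text{and}\qquad t_1+a/2<1 .
\end{equation}
Replace $\kappa$ by its lower bound $\max\{1,99L\}$. Then $a$ and
$t_1$ increase in $L$ on $(0,1/99]$ and are convex in $L$ on
$[1/99,4/99]$. It suffices to consider two values of $L$.

For $L=4/99$ we get $a\le0.59$ and $t_1\le0.36$. For $L=1/99$ we get
$a\le\varphi/w+0.085\le0.655$ and
$$
t_1+a/2\le(1+\xi^3)\big(1.11\varphi(\xi)+0.0302\big)+0.157 .
$$
The first term on the right is less than $0.82$ on $[0,2]$. This
proves \eqref{at}.

{\it Step 5: $\xi\ge2$.} Here $\varphi/w\le0.486$, and
$\varphi(\xi-\delta)/w$ decreases in $\xi$ for $\delta\le0.25$. So
lemma~\ref{stein} gives
$$
D_2\le t_2d\sum_j\beta_j^+,\qquad
t_2=\frac{3\varphi(2-\delta)}{\kappa\sqrt{1-\delta^2}}+0.013\xi^2 .
$$
By \eqref{num}, \eqref{a} and lemma~\ref{mom},
$$
T_j/d\le a\big(\tfrac14\beta_j^++2\beta_j^-\big)
+\frac{1.01}\kappa\beta_j^++(1.67L+2\delta)\xi\beta_j .
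$$
For $1\le\kappa\le2$ we have $L\le2/99$, $\delta=0.18$,
$a\le0.682$ and $t_2\le0.233+0.013\xi^2$. For $2\le\kappa\le4$ we
have $L\le4/99$, $\delta=0.25$, $a\le0.52$ and
$t_2\le0.134+0.013\xi^2$. Accordingly, $(D_2+\sum_jT_j)/\Delta$ is at
most
$$
1.42+0.4\xi+0.013\xi^2\qquad\text{or}\qquad1.04+0.57\xi+0.013\xi^2 .
$$
At $\xi=2$ both expressions are less than $\Lambda=7/3$, and for
$\xi\ge2$ their derivatives are smaller than that of $\Lambda$. This
contradicts \eqref{M2}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T3}]
For the standardized variable with the values $x$ and $-1/x$, the
Lyapunov fraction and the error at $x$ are
$$
L_0=\frac{x^2+x^{-2}}{x+x^{-1}},\qquad
\Delta_0=\frac1{1+x^2}-\bP(x)=C(x)L_0 .
$$
This proves the statement about equality. Write $C=C(x)$ and
$\rho_0=-C'/C$. For $x\ge8$ direct estimates give
$$
w\le(1-x^{-4})x^{-3}\le C\le x^{-3},\qquad 0<3-x\rho_0<4x^{-4},
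\qquad x\varphi<10^{-9}C,
$$
$$
-2x^{-6}<b_0:=\tfrac12\big(x\varphi-(3-x\rho_0)\Delta_0\big)<0 .
$$
For $x\le-10$ the bound $\Delta(x)\le C(\xi)L$ follows from
theorem~\ref{T2} if $L\le0.01$, and from
$\Delta(x)\le\bP(\xi)\le C(\xi)/100$ otherwise.

For $x\ge8$ put $u=(10-x)_+$ and $B=C(x)(L+0.21u^2)$. Suppose that
$K>1$, and consider a maximizer. Then $c=KC$ and
$\Delta=c(L+0.21u^2)$. By theorem~\ref{T2}, $L>0.01$. By Cantelli's
inequality $\Delta\le\Delta_0$, so that $L+0.21u^2\le L_0<x$. The
bound $x^3\Delta\le L+0.8$ now excludes the boundary point $x=8$.
Thus lemmas~\ref{ext} and~\ref{main} apply, with
$$
A=\varphi+\rho_0\Delta+0.42cu,\qquad
2b=x\varphi-(3-x\rho_0)\Delta+c(0.63u^2+0.42xu).
$$
It follows that $b\ge b_0\ge-0.004c$, $|b|/c\le2.31u+0.004$ and
$A/c\le3.85$. By \eqref{V}, $V_i\le1.25$ for all $i$.

{\it Step 1: one summand has a jump close to $x$.} Choose $j$ with
the largest $U=U_j$. Since $W\ge x\Delta$, identity \eqref{W} and
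lemma~\ref{mom}(b) give
$$
U\ge x-\frac3x-0.005-2.31u-100\big(0.42u-1.6u^2\big)_+\ge x-5 .
$$
Put
$$
\Pi(y,v)=C(y^3+3yv^2+2v^3)+b_0(y+v)^2 .
$$
Expand $Q$ at $-V$ and use $Q(-V)\ge0$, $Q'(-V)\ge0$, $b\ge b_0$ and
$c>C$. This gives the strict inequality $Q(U)>\Pi(U,V)$. Since
$\Pi(U,V)\ge CU^3+2b_0U^2$ and $Q(U)\le1$, we must have $U\le x+1$.

Differentiating $\Delta_0=CL_0$ in $x$, we find
$$
2b_0=C(xL_0'-3L_0)+\frac2{(x+x^{-1})^2},\qquad
xL_0'-3L_0=-2\,\frac{x^3+3x^{-1}+2x^{-3}}{(x+x^{-1})^2}.
$$
Hence $\Pi(x,1/x)=1$. The derivative of $\Pi(y,1/y)$ in $y$ is at
most $3y^2/x^3$ on $[3,x]$ and at least $2/x$ on $[x,x+1]$. Further,
$\partial_v\Pi(U,v)=(U+v)(6Cv+2b_0)$ is nonnegative for $v\ge1/U$ and
at most $7x^{-3}$ for $0\le v\le1/U$.

Put $s=1-\sigma_j^2$, $t=x-U$ and $q=\P(S_j<t)=1-Q(U)$. As
$V\ge(1-s)/U$, these facts imply
$$
q<\frac{7s}{x^3U}+
\begin{cases}1-(1-t/x)^3,&t\ge0,\\ 2t/x,&t<0.\end{cases}
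$$
For $t>0$ Cantelli's inequality gives $1-q\le1/(1+t^2)$, so that
$$
(1+t^2)\big((1-t/8)^3-0.005\big)<1 .
$$
This is false on $[1/2,5]$. Thus $t<1/2$, and
\begin{equation}\label{q}
q<\frac{3t_+}x-\frac{2t_-}x+\frac{7.5s}{x^4}.
\end{equation}

{\it Step 2: the other summands violate \eqref{q}.} Put
$Y=(t-S_j)_+$ and $m_k=\E Y^k$. For $i\ne j$ the variable
$Y_i=(t-S_j+X_i)_+$ is independent of $X_i$, and $\E Y_i\le m_1$ by
Jensen's inequality. Since $0\le-X_i(Y-Y_i)\le X_i^2$ and
$Y\le Y_i+1.25$, we have
$$
-X_i(Y^2-Y_i^2)\le2X_i^2Y_i-1.25X_i(Y-Y_i).
$$
Take expectations and sum over $i\ne j$. As $-S_j=Y-t$ when $Y>0$,
this gives
$$
m_3-tm_2\le2m_1+1.25(m_2-tm_1).
$$
If $m_1>0$, put $\nu=m_2/m_1$. From $m_3\ge\nu^2m_1$ we get
$(\nu-t)(\nu-1.25)\le2$, whence $\nu\le2.34$. By the Cauchy--Schwarz
inequality, $q\ge m_1/\nu$. So $q\ge0.427m_1$, and this also holds
when $m_1=0$.

All summands satisfy $|X_i|\le x+1$. By lemma~\ref{known},
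$\E|S_j|^3\le1.6s^{3/2}+(x+1)s$. Together with
$s^2\le\E|S_j|\,\E|S_j|^3$, this yields
$\E(S_j)_-=\frac12\E|S_j|\ge s/(3x)$. Consequently
$$
m_1\ge t_+\qquad\text{and}\qquad m_1\ge s/(3x)-t_- .
$$
If $t\ge0$, then $q\ge0.375t+0.052s/(3x)$. If $t<0$, then
$q\ge2m_1/x\ge2s/(3x^2)-2t_-/x$. Since $x\ge8$, both bounds
contradict \eqref{q}.

Hence $K\le1$ for every $n$. As $B=C(x)L$ for $x\ge10$, the theorem
is proved.
\end{proof}

\bigskip

\small

\centerline{R E F E R E N C E S}

\begin{enumerate}

\item V. Bentkus. On the asymptotical behavior of the constant in the
Berry--Esseen inequality.~-- {\it J. Theoret. Probab.}, 1994, Vol.~7,
p.~211--224.

\item A. Bikelis. Estimates of the remainder term in the central limit
theorem.~-- {\it Litovsk. Mat. Sb.}, 1966, Vol.~6, p.~323--346 (in
Russian).

\item G. P. Chistyakov. On a problem of A.~N.~Kolmogorov.~-- {\it Zap.
Nauchn. Sem. LOMI}, 1990, Vol.~184, p.~289--319 (in Russian).

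\item C.-G. Esseen. A moment inequality with an application to the
central limit theorem.~-- {\it Skand. Aktuarietidskr.}, 1956, Vol.~39,
p.~160--170.

\item L. Goldstein. Bounds on the constant in the mean central limit
theorem.~-- {\it Ann. Probab.}, 2010, Vol.~38, p.~1672--1689.

\item L. Goldstein and G. Reinert. Stein's method and the zero bias
transformation with application to simple random sampling.~-- {\it
Ann. Appl. Probab.}, 1997, Vol.~7, p.~935--952.

\item M. E. Grigor'eva and S. V. Popov. On nonuniform estimates of the
rate of convergence in the central limit theorem.~-- {\it Systems and
Means of Informatics}, 2012, Vol.~22, No.~1, p.~180--204 (in Russian).

\item H. He and G. Cheng. The Berry--Esseen constant conjecture is
eventually true.~-- arXiv:2609.06358, 2026.

\item S. V. Nagaev. Some limit theorems for large deviations.~-- {\it
Theory Probab. Appl.}, 1965, Vol.~10, p.~214--235.

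\item Yu. S. Nefedova and I. G. Shevtsova. Nonuniform estimates of
convergence rate in the central limit theorem.~-- {\it Teor.
Veroyatnost. i Primenen.}, 2012, Vol.~57, No.~1, p.~62--97 (in
Russian).

\item V. Nikulin. An algorithm to estimate a nonuniform convergence
bound in the central limit theorem.~-- arXiv:1004.0552, 2010.

\item L. Paditz. On the analytical structure of the constant in the
nonuniform version of the Esseen inequality.~-- {\it Statistics},
1989, Vol.~20, p.~453--464.

\item I. Pinelis. On the nonuniform Berry--Esseen bound.~--
arXiv:1301.2828, 2013.

\item I. G. Shevtsova. An improvement of convergence rate estimates in
the Lyapunov theorem.~-- {\it Doklady Mathematics}, 2010, Vol.~82,
p.~862--864.

\item I. G. Shevtsova. On the absolute constants in the Berry--Esseen
type inequalities for identically distributed summands.~--
arXiv:1111.6554, 2011.

\item I. G. Shevtsova. On the absolute constants in the Berry--Esseen
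inequality and its structural and nonuniform improvements.~-- {\it
Informatics and Its Applications}, 2013, Vol.~7, No.~1, p.~124--125
(in Russian).

\item I. Tyurin. New estimates of the convergence rate in the Lyapunov
theorem.~-- arXiv:0912.0726, 2009.

\end{enumerate}

\end{document}
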